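\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}
\allowdisplaybreaks

\title{Restricted overpartitions and telescoping sums: their decomposition and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 11F37, 11P82, 33D15.}
\keywords{Asymptotics, false theta functions, mock Maass theta functions, overpartitions, telescoping sums.}

\begin{document}

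\begin{abstract}
Banerjee, Bringmann, and Dixit decomposed the generating function of certain restricted overpartitions into a mixed mock Maass theta function, a modular term, and a false theta function. In this paper we prove their theorem with three telescoping sums, without quoting any $q$-series identity. The key step is a first order recurrence. We also obtain short proofs of their asymptotic formula and of a companion decomposition.
\end{abstract}

\maketitle

\section{Introduction and Statements of results}

A {\it partition} of $n\in\N_0$ is a way of writing $n$ as an unordered sum of positive integers. If one copy of each part size is allowed to carry an overline, then one obtains the {\it overpartitions} of Corteel and Lovejoy \cite{CL}. These two families have the generating functions
\[
\frac{1}{(q)_\infty}\qquad\text{and}\qquad\frac{(-q)_\infty}{(q)_\infty},
\]
where $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ for $n\in\N_0\cup\{\infty\}$. We always assume that $0<|q|<1$, and we abbreviate $(a,b;q)_n:=(a;q)_n(b;q)_n$.

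Up to a power of $q$, both products are modular forms. Conditions on the smallest part can produce functions of other types, two of which occur below. The first is the {\it false theta function}
\begin{equation*}
\Psi(q):=\sum_{n\in\Z}\sgn(n)q^{\frac{n(3n-1)}{2}}=\sum_{n\ge1}\left(q^{\frac{n(3n-1)}{2}}-q^{\frac{n(3n+1)}{2}}\right),
\end{equation*}
which goes back to Rogers \cite{Rogers}. The second is
\begin{equation}\label{W}
W_1(q):=\sum_{k\ge0}\frac{(-1)^k(q)_k\,q^{\frac{k(k+1)}{2}}}{(-q)_k}.
\end{equation}
Corson, Favero, Liesinger, and Zubairy \cite{CFLZ} connected this series with the field $\mathbb{Q}(\sqrt2)$, and it is an example in Zwegers' theory of {\it mock Maass theta functions} \cite{Zwegers}.

Banerjee, Bringmann, and Dixit \cite{BBD} found a counting problem in which both functions appear. They wrote $\overline p_{\od}(n)$ for the number of non-empty overpartitions of $n$ that obey two rules:
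\begin{enumerate}
\item Only odd parts larger than the smallest part may be overlined.
\item An odd smallest part is not repeated.
\end{enumerate}
For instance, $\overline p_{\od}(4)=4$ counts $4$, $3+1$, $\overline3+1$, and $2+2$. Whether the smallest part is $2n+1$ or $2n+2$, deleting one copy of it leaves an arbitrary overpartition into parts of size at least $2n+2$ with no overlined even part. Hence
\begin{equation}\label{pod}
\overline P_{\od}(q):=\sum_{n\ge1}\overline p_{\od}(n)q^n=(1+q)\sum_{n\ge0}\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n+1}}{\left(q^{2n+2}\right)_\infty}.
\end{equation}
Our goal is a short proof of their main result \cite[Theorem 1.1]{BBD}.

\begin{theorem}[Banerjee--Bringmann--Dixit]\label{main}
For $0<|q|<1$, we have
\[
\overline P_{\od}(q)=\frac{1+q}{q}\left(\frac{\left(-q;q^2\right)_\infty}{(q)_\infty}\bigl(1-W_1(q)\bigr)-\Psi(q)\right).
\]
\end{theorem}

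The only earlier proof that we know of is the one in \cite{BBD}. It first applies a three-parameter identity from Ramanujan's lost notebook \cite{A81} in base $q^2$, and then converts the two resulting series to base $q$. The conversion requires a transformation of Garvan \cite{Garvan}, a summation of Andrews, and a classical expansion of $\Psi$. These four identities \cite[Lemmas 2.1, 2.4, 2.5, and 2.9]{BBD} are quoted from the literature.

We do not need the first three, and we prove the required case of the fourth in a few lines (Lemma~\ref{false}). The idea is to shift the denominator in \eqref{pod} by $q^k$ while keeping the numerator fixed. The shifted sums satisfy a first order recurrence in $k$ (Lemma~\ref{key}), and solving it produces the series \eqref{W} term by term.

Finding a recurrence by telescoping and then iterating it is an old technique. Euler proved the pentagonal number theorem in this way (see \cite{A83,AB}), and our proof of Lemma~\ref{false} is modeled on his. The same principle underlies the method of Wilf and Zeilberger \cite{WZ}, which Chen and Xia \cite{CX} applied to partial theta functions, and the use of Abel's lemma by Xu and Ma \cite{XM}. Recently, Su \cite{Su} used a $q$-difference recurrence to prove a specialization of a transformation from \cite{A81}. Our contribution is the choice of the recurrence and its application to $\overline P_{\od}$.

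The recurrence also compares $\overline p_{\od}(n)$ with the coefficients of a single infinite product. This gives \cite[Corollary 1.2]{BBD} without the indefinite theta expansion of $W_1$ and the two-dimensional Euler--Maclaurin formula used there.

\begin{corollary}[Banerjee--Bringmann--Dixit]\label{asym}
As $n$ tends to infinity,
\[
\overline p_{\od}(n)\sim\frac{5\pi}{48\sqrt2\,n^{\frac32}}e^{\pi\sqrt{\frac{5n}{6}}}.
\]
\end{corollary}

A second family in \cite{BBD} consists of the overpartitions with no overlined even part whose smallest part is even and is at least three less than every odd part. Its generating function is
\begin{equation*}
\overline P^{[1]}_{\od}(q):=\sum_{n\ge1}\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n}}{\left(q^{2n},q^{2n+3};q^2\right)_\infty}.
\end{equation*}
The following decomposition \cite[Theorem 1.8]{BBD} was originally derived from a two-variable identity by a limiting argument. One further telescoping sum reduces it to Theorem~\ref{main}.

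\begin{theorem}[Banerjee--Bringmann--Dixit]\label{companion}
For $0<|q|<1$, we have
\[
\overline P^{[1]}_{\od}(q)=\frac{\left(-q^3;q^2\right)_\infty}{(q)_\infty}\left(qW_1(q)+\frac{1-2q-q^2}{1+q}\right)+\frac{q\Psi(q)-1}{1+q}.
\]
\end{theorem}

Section~\ref{sec:prelim} contains the expansion of $\Psi$, together with two analytic facts that are used only for Corollary~\ref{asym}. In Section~\ref{sec:main} we establish the recurrence and deduce Theorem~\ref{main} and Corollary~\ref{asym}. Section~\ref{sec:companion} treats Theorem~\ref{companion}, and Section~\ref{sec:remarks} raises two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{A $q$-series identity}
For $k\in\N_0$ and $|x|\le1$, let
\[
w_k(x):=\frac{(-1)^kx^{2k}q^{\frac{k(k+1)}{2}}}{(-xq)_k},\qquad w_k:=w_k(1).
\]
Then $w_0(x)=1$ and, for $k\in\N$,
\begin{equation}\label{ratio}
\left(1+xq^k\right)w_k(x)=-x^2q^kw_{k-1}(x).
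\end{equation}
Each $q$-Pochhammer symbol in our proofs lies, in absolute value, between the positive constants $(|q|;|q|)_\infty$ and $(-|q|;|q|)_\infty$. For fixed $q$, this gives the absolute convergence of all series below and all of the boundedness claims.

The next identity is classical (see \cite{Rogers} and \cite[Example 10, p.~29]{Andbook}).

\begin{lemma}\label{false}
We have $\sum_{k\ge1}w_k=-\Psi(q)$.
\end{lemma}

\begin{proof}
For $k\in\N$, the definition of $w_k(x)$ gives $-x^3q^2w_{k-1}(xq)=xq^k(1+xq)w_k(x)$. Adding $w_k(x)$ and using \eqref{ratio}, we obtain
\[
w_k(x)-x^3q^2w_{k-1}(xq)=\left(1+xq^k+x^2q^{k+1}\right)w_k(x)=x^2q^{k+1}w_k(x)-x^2q^kw_{k-1}(x).
\]
Summed over $k\ge1$, the right-hand side telescopes to $-x^2q$. Thus $F(x):=\sum_{k\ge0}w_k(x)$ satisfies
\[
F(x)=1-x^2q+x^3q^2F(xq).
\]
Since $F$ is bounded for $|x|\le1$, applying this with $x=1,q,q^2,\dots$ yields
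\[
F(1)=\sum_{n\ge0}q^{\frac{n(3n+1)}{2}}\left(1-q^{2n+1}\right)=1-\Psi(q).\qedhere
\]
\end{proof}

\subsection{A Tauberian theorem}
For $\Delta\ge0$, let $R_\Delta$ be the cone of all $z\in\mathbb{C}$ with $\operatorname{Re}(z)>0$ and $|\operatorname{Im}(z)|\le\Delta\operatorname{Re}(z)$. We use Ingham's theorem \cite{Ingham} in the form given by Bringmann, Jennings-Shaffer, and Mahlburg \cite[Theorem 1.1]{BJM}.

\begin{proposition}\label{tauber}
Suppose that $B(q)=\sum_{n\ge0}b(n)q^n$ converges for $|q|<1$ and that $0\le b(0)\le b(1)\le\cdots$. Let $\lambda,\gamma>0$ and $\beta\in\R$. Assume that $B(e^{-z})\sim\lambda z^\beta e^{\gamma/z}$ as $z\to0^+$, and that $B(e^{-z})\ll|z|^\beta e^{\gamma/|z|}$ as $z\to0$ in every $R_\Delta$. Then, as $n\to\infty$,
\[
b(n)\sim\frac{\lambda\gamma^{\frac\beta2+\frac14}}{2\sqrt\pi\,n^{\frac\beta2+\frac34}}e^{2\sqrt{\gamma n}}.
\]
\end{proposition}

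We also need the standard consequence of the transformation law of the Dedekind $\eta$-function that, as $z\to0$ in any $R_\Delta$,
\begin{equation}\label{eta}
\left(e^{-z};e^{-z}\right)_\infty\sim\sqrt{\frac{2\pi}{z}}\,e^{-\frac{\pi^2}{6z}}.
\end{equation}

\section{Proof of Theorem \ref{main} and Corollary \ref{asym}}\label{sec:main}

For $k\in\N_0$, define
\[
S_k:=\sum_{n\ge0}\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n+1}}{\left(q^{2n+k+2}\right)_\infty},\qquad
T_k:=\frac{\left(-q;q^2\right)_\infty}{\left(q^{k+1}\right)_\infty}.
\]
Then $T_k=(q)_kT_0$, and \eqref{pod} reads $\overline P_{\od}(q)=(1+q)S_0$.

\begin{lemma}\label{key}
For $k\in\N$, we have
\begin{equation}\label{rec}
T_k-1=\left(1+q^k\right)S_{k-1}+q^{k+1}S_k.
\end{equation}
\end{lemma}

\begin{proof}
We start from
\[
(1+y)-\left(1-yq^k\right)\left(1-yq^{k+1}\right)=\left(1+q^k\right)y+q^{k+1}y\left(1-yq^k\right).
\]
Setting $y=q^{2n+1}$ and multiplying by $(-q^{2n+3};q^2)_\infty/(q^{2n+k+1})_\infty$, we get
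\begin{multline*}
\frac{\left(-q^{2n+1};q^2\right)_\infty}{\left(q^{2n+k+1}\right)_\infty}-\frac{\left(-q^{2n+3};q^2\right)_\infty}{\left(q^{2n+k+3}\right)_\infty}\\
=\left(1+q^k\right)\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n+1}}{\left(q^{2n+k+1}\right)_\infty}+q^{k+1}\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n+1}}{\left(q^{2n+k+2}\right)_\infty}.
\end{multline*}
Now sum over $n\ge0$. The left-hand side telescopes to $T_k-1$, because its first quotient equals $T_k$ for $n=0$ and tends to $1$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying \eqref{rec} by $w_k$ and using \eqref{ratio} with $x=1$ gives
\[
w_k(T_k-1)=q^{k+1}w_kS_k-q^kw_{k-1}S_{k-1}.
\]
We sum over $k\ge1$. As $w_kS_k$ is bounded, the right-hand side telescopes to $-qS_0$. Hence, by \eqref{W} and Lemma~\ref{false},
\begin{equation}\label{S0}
qS_0=-T_0\sum_{k\ge1}(q)_kw_k+\sum_{k\ge1}w_k=\frac{\left(-q;q^2\right)_\infty}{(q)_\infty}\bigl(1-W_1(q)\bigr)-\Psi(q).
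\end{equation}
Multiplying by $\frac{1+q}{q}$ proves the theorem.
\end{proof}

\begin{remark*}
Lemma~\ref{key} can also be seen by counting. The product $T_k$ generates the overpartitions whose overlined parts are odd and whose non-overlined parts exceed $k$. Sort the non-empty ones by the first entry of the list
\[
\overline1,\ k+1,\ k+2,\quad\overline3,\ k+3,\ k+4,\quad\overline5,\ k+5,\ k+6,\quad\dots
\]
that occurs as a part. The entries of the form $\overline{2n+1}$, $2n+k+1$, and $2n+k+2$ contribute $S_{k-1}$, $q^kS_{k-1}$, and $q^{k+1}S_k$, respectively.
\end{remark*}

For the asymptotics, the first two cases of the recurrence suffice.

\begin{proof}[Proof of Corollary \ref{asym}]
Write $T_1=\sum_{n\ge0}t(n)q^n$. For $k=1$ and $k=2$, equation \eqref{rec} states that
\[
T_1=1+\overline P_{\od}(q)+q^2S_1,\qquad\left(1-q^2\right)T_1=1+\left(1+q^2\right)S_1+q^3S_2.
\]
The series $S_1$ and $S_2$ have non-negative coefficients. By the second equation, each coefficient of $S_1$ is therefore at most the corresponding coefficient of $(1-q^2)T_1$. The first equation then gives, for $n\ge4$,
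\begin{equation}\label{squeeze}
0\le t(n)-\overline p_{\od}(n)\le t(n-2)-t(n-4).
\end{equation}

Since $(1-q)T_1=(-q^3;q^2)_\infty/(q^3)_\infty$ has non-negative coefficients, we have $0\le t(0)\le t(1)\le\cdots$. With $q=e^{-z}$ and $z\to0$ in $R_\Delta$, we find from \eqref{eta} that
\[
T_1=\frac{(1-q)\left(q^2;q^2\right)_\infty^2}{(q)_\infty^2\left(q^4;q^4\right)_\infty}\sim\frac{z^{\frac32}}{\sqrt{2\pi}}e^{\frac{5\pi^2}{24z}}.
\]
As $\operatorname{Re}(\frac1z)\le\frac1{|z|}$, Proposition~\ref{tauber} applies with $\lambda=\frac1{\sqrt{2\pi}}$, $\beta=\frac32$, and $\gamma=\frac{5\pi^2}{24}$. It yields
\[
t(n)\sim\frac{5\pi}{48\sqrt2\,n^{\frac32}}e^{\pi\sqrt{\frac{5n}{6}}}.
\]
In particular $t(n-4)\sim t(n-2)\sim t(n)$, so \eqref{squeeze} shows that $\overline p_{\od}(n)\sim t(n)$.
\end{proof}

\section{Proof of Theorem \ref{companion}}\label{sec:companion}

\begin{proof}[Proof of Theorem \ref{companion}]
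For $n\in\N$, let $V_n:=(-q^{2n+1};q^2)_\infty/(q^{2n})_\infty$, so that $S_0=\sum_{n\ge1}q^{2n-1}V_n$. Multiplying
\[
\left(1+q^{2n+1}\right)-\left(1-q^{2n}\right)\left(1-q^{2n+1}\right)=(1+q)q^{2n}\left(1-q^{2n+1}\right)+q^{2n+1}\left(1+q^{2n+1}\right)
\]
by $(-q^{2n+3};q^2)_\infty/(q^{2n})_\infty$, we obtain
\[
V_n-V_{n+1}=(1+q)\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n}}{\left(q^{2n},q^{2n+3};q^2\right)_\infty}+q^{2n+1}V_n.
\]
Since $V_n\to1$, summing over $n\ge1$ gives $V_1-1=(1+q)\overline P^{[1]}_{\od}(q)+q^2S_0$. Inserting \eqref{S0}, we arrive at
\[
(1+q)\overline P^{[1]}_{\od}(q)=\frac{\left(-q^3;q^2\right)_\infty}{(q)_\infty}\Bigl(1-q-q(1+q)\bigl(1-W_1(q)\bigr)\Bigr)+q\Psi(q)-1.
\]
The claim follows on dividing by $1+q$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We close with two questions prompted by Lemma~\ref{key}.
\begin{enumerate}
\item Keith and Sagan \cite{KS} found a bijective proof of a different identity from \cite{BBD}. Can the counting argument for \eqref{rec} be iterated to give an explicit sign-reversing involution that proves \eqref{S0}?
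\item More precise asymptotics for $\overline p_{\od}(n)$ are among the problems posed in \cite{BBD}. The bound \eqref{squeeze} uses only two cases of \eqref{rec}. Do the remaining cases lead to a complete asymptotic expansion with explicit error bounds?
\end{enumerate}

\end{document}
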